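\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of enhanced dissipation\\ in a time-translating shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Benthaus, Coclite and Nobili showed that a passive scalar with diffusivity $\nu$, advected by the shear $(\alpha\sin(y-ct),0)$ with $c=c_0\nu^\ell$ and $\ell\in(1/3,3/4)$, decays at rate $\nu^{(1+2\ell)/5}$. Their argument is built on a hypocoercive functional with six terms. We give a short, self-contained proof that uses the $L^2$ energy identity, one commutator and two trigonometric identities. The same proof covers every translation speed, replaces the $\nu$-dependent prefactor by $2$, and gives the optimal dependence on the horizontal wavenumber.
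\end{abstract}

\section{Introduction}

Let $\T=\mathbb R/2\pi\Z$. We consider a scalar $\Theta=\Theta(x,y,t)$ on $\T^2\times[0,\infty)$ governed by
\begin{equation}\label{adv}
  \partial_t\Theta+\alpha\sin(y-ct)\,\partial_x\Theta=\nu\Delta\Theta,
  \qquad \Theta(\cdot,0)=\Theta_0 .
\end{equation}
Here $\nu$ is the diffusivity, $\alpha>0$ is the amplitude of the shear, and $c\ge0$ is the speed at which its profile travels in $y$.

For a steady shear, the decay of the $x$-dependent part of $\Theta$ is limited by the critical points of the profile. When $c=0$ the rate is $\nu^{1/2}$. This was obtained up to a logarithm by Bedrossian \& Coti Zelati \cite{BCZ}; see \cite{Wei,WZ} for the removal of the logarithm and \cite{CZD} for sharpness. Coble \& He \cite{CH} showed that the steady rate survives a slow motion of the profile. A faster motion can improve it. The asymptotic and numerical study of Vanneste \& Byatt-Smith \cite{VBS} found pseudomodes of \eqref{adv} decaying at rate $\nu^{2/5}$ when $c\sim\nu^{1/2}$. He \cite{He}, building on a construction of Elgindi, reached the rate $\nu^{1/3}$ with a translation that is logarithmic in time and periodically restarted; see also \cite{FFHMQ}. The rigorous estimate for constant speed is due to Benthaus, Coclite \& Nobili \cite{BCN}, and our purpose is to simplify its proof.

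The Fourier coefficients of $\Theta$ in $x$ evolve separately, according to
\begin{equation}\label{mode}
  \partial_t\widehat\Theta+i\alpha k\sin(y-ct)\,\widehat\Theta
  =\nu(\partial_y^2-k^2)\widehat\Theta,\qquad k\in\Z,
\end{equation}
and the results are stated for this equation.

\paragraph{Intermediate translation speeds.}
The main result of \cite{BCN}, Theorem~2 there, reads as follows.

\begin{thm}[Benthaus, Coclite \& Nobili]\label{thm:BCN}
Fix $\alpha,c_0>0$, $\ell\in(\frac13,\frac34)$ and $\beta_0\in(0,1)$, and let $c=c_0\nu^\ell$. There are constants $\mu_0\in(0,1)$, $C_{\rm ed}>0$ and $C_s\ge1$, independent of $\nu$ and $k$, with the following property. If $k\ne0$ and $0<\nu\le\mu_0\alpha|k|$, then every solution of \eqref{mode} with datum in $L^2(\T)$ obeys, for all $t\ge0$,
\begin{multline*}
  \|\widehat\Theta(k,\cdot,t)\|_2^2
  \le C_{\rm ed}\Bigl(1+\beta_0^{1/2}\Bigl(\frac{\alpha|k|}{\nu}\Bigr)^{\frac{1+2\ell}{5}}\Bigr)\\
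  \times\exp\Bigl(-\frac{\beta_0^{5/4}}{12C_s}\,c_0\,(\alpha|k|)^{\frac{3\ell-1}{5}}\nu^{\frac{1+2\ell}{5}}t-2\nu k^2t\Bigr)
  \|\widehat\Theta_0(k,\cdot)\|_2^2 .
\end{multline*}
\end{thm}

The only earlier proof that we know of is the one in \cite{BCN}. It extends the hypocoercivity method \cite{Villani,BCZ} to a functional with six terms. It requires six energy balances, a spectral gap inequality, an optimisation of exponents under six constraints, and a separate treatment of an initial time layer.

We argue directly from the energy identity. Between times $s$ and $t$, the flow adds to the gradient of the solution a multiple of the solution itself, the factor being the shear accumulated over $[s,t]$. If little energy is lost, we can find three equally spaced times at which the gradient is small. The solution is then small when multiplied by the shear accumulated over either of the two intervals between them. These two factors are cosines, shifted against each other by the translation. They have no common zero, so the solution itself is small.

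\paragraph{Arbitrary translation speeds.}
This argument makes no use of a power law relating $c$ and $\nu$, and Theorem~\ref{thm:BCN} comes out as a special case of a stronger statement. Write $a=\alpha|k|$ and, for $0<\nu\le a$, set
\begin{equation}\label{rate}
  \lambda=
  \begin{cases}
    (\nu a)^{1/2}, & 0\le c\le(\nu^3a)^{1/4},\\[2pt]
    (\nu a^2c^2)^{1/5}, & (\nu^3a)^{1/4}\le c\le(\nu a^2)^{1/3},\\[2pt]
    \nu a^2/c^2, & c\ge(\nu a^2)^{1/3}.
  \end{cases}
\end{equation}
We call these three ranges of $c$ slow, intermediate and fast. The formulas agree at the common endpoints.

\begin{thm}\label{thm:all}
There are absolute constants $\delta,\varepsilon>0$ such that the following hold whenever $k\neq0$, $0<\nu\le\alpha|k|$ and $c\ge0$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{mode} with datum in $L^2(\T)$ satisfies
\[
  \|\widehat\Theta(k,\cdot,t)\|_2^2\le 2\,e^{-\delta\lambda t-2\nu k^2t}\,\|\widehat\Theta_0(k,\cdot)\|_2^2,
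  \qquad t\ge0 .
\]
\item[(ii)] Some nonzero solution satisfies
\[
  \|\widehat\Theta(k,\cdot,t)\|_2^2\ge\tfrac14\,e^{-2\nu k^2t}\,\|\widehat\Theta_0(k,\cdot)\|_2^2,
  \qquad 0\le t\le\varepsilon/\lambda .
\]
\end{enumerate}
\end{thm}

Only part (i) is needed for Theorem~\ref{thm:BCN}. Part (ii) shows that $\lambda$ is, up to a constant, the best rate in any estimate with a bounded prefactor. It makes no claim about eigenvalues, which can give much faster decay at late times \cite{VBS}. The theorem also answers two questions raised in \cite{BCN}: the $\nu$-dependent prefactor can be removed, and the true power of $|k|$ at intermediate speeds is $2/5$.

Several ingredients of the proof are known. The vector field $\partial_y+tv'(y)\partial_x$, which commutes with transport by a steady shear $v$, was used to prove mixing estimates in \cite{WZZ,CZ}. Vector fields corrected for diffusion appear in \cite{CZDG1,CZDG2}. Selecting a time of small gradient from the energy identity, and iterating the resulting contraction, goes back to \cite{CKRZ}. That scheme is used in \cite{CZDE} and, for moving critical points, in \cite{He,FFHMQ}, through a comparison with the inviscid solution. What we add is to start the vector field from different times and to compare the results at one common time. This gives the contraction at once, with no mixing estimate, resolvent bound or modified energy.

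\medskip
Section~\ref{sec:decay} contains the complete proofs of Theorem~\ref{thm:all}(i) and Theorem~\ref{thm:BCN}, and Section~\ref{sec:opt} proves Theorem~\ref{thm:all}(ii). The Appendix, which is not used elsewhere, gives brief proofs of the two other theorems of \cite{BCN}, on inviscid mixing and on the limit $c\to\infty$.

The notation $A\lesssim B$ means $A\le CB$ with an absolute constant $C$. The $L^2$ norm and inner product are written $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$.

\section{Decay estimates for the viscous problem}\label{sec:decay}

Let $\theta(y,t)$ be $e^{\nu k^2t}\widehat\Theta(k,y,t)$ if $k>0$, and the complex conjugate of this function if $k<0$. Then \eqref{mode} becomes
\[
  L\theta=0,\qquad L:=\partial_t+ia\sin(y-ct)-\nu\partial_y^2 .
\]
Every smooth function $g(y,t)$ satisfies the energy identity
\begin{equation}\label{energy}
  \frac12\frac{d}{dt}\|g\|_2^2+\nu\|\partial_yg\|_2^2=\Re\langle Lg,g\rangle,
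\end{equation}
and consequently
\begin{equation}\label{duhamel}
  \|g(t)\|_2\le\|g(s)\|_2+\int_s^t\|Lg(r)\|_2\,dr,\qquad s\le t .
\end{equation}
In particular $\|\theta(t)\|_2$ is non-increasing. By density we may therefore assume that the datum $\theta_0$, and hence $\theta$, is smooth. Everything follows from the next estimate.

\begin{prop}\label{prop}
Let $h>0$ satisfy $\max\{\nu h,\,ch,\,\nu ah^2\}\le1$, and put
\[
  D^2:=\frac1h\int_0^{3h}\|\partial_y\theta(r)\|_2^2\,dr .
\]
Then
\begin{align}
  a^2c^2h^4\,\|\theta(3h)\|_2^2&\lesssim D^2,\label{moving}\\
  ah\,\|\theta(3h)\|_2^2&\lesssim D^2\qquad\text{if } ah\ge1.\label{steady}
\end{align}
\end{prop}

\subsection{Proof of Theorems \ref{thm:all}(i) and \ref{thm:BCN}}

\paragraph{Step 1: Contraction.}
Define $h$ by
\[
  h^{-1}=\max\bigl\{(\nu a)^{1/2},\ (\nu a^2c^2)^{1/5},\ c\bigr\}.
\]
Since $\nu\le a$, this $h$ is admissible in Proposition~\ref{prop}. The maximum is attained by the first, second and third entry in the slow, intermediate and fast range respectively. In the slow range $\lambda=\nu ah$ and $ah\ge1$, while in the other two $\lambda=\nu a^2c^2h^4$. In all cases $\lambda h\le1$, and the proposition together with \eqref{energy} gives
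\[
  \lambda h\,\|\theta(3h)\|_2^2\lesssim 2\nu hD^2=\|\theta_0\|_2^2-\|\theta(3h)\|_2^2 .
\]
Thus $(1+\kappa\lambda h)\|\theta(3h)\|_2^2\le\|\theta_0\|_2^2$ for an absolute constant $\kappa\in(0,1]$.

\paragraph{Step 2: Iteration.}
For any $t_0\geq0$, the function $\theta(y+ct_0,t+t_0)$ solves the same equation. The contraction therefore holds on every time interval of length $3h$. Using monotonicity of the norm and $1+x\ge e^{x/2}$ on $[0,1]$, we get
\[
  \|\theta(t)\|_2^2\le(1+\kappa\lambda h)^{1-t/(3h)}\|\theta_0\|_2^2\le2e^{-\kappa\lambda t/6}\|\theta_0\|_2^2 .
\]
This is Theorem~\ref{thm:all}(i), with $\delta=\kappa/6$.

\paragraph{Step 3: The case $c=c_0\nu^\ell$.}
Put $m=c_0\alpha^{\ell-1}$ and choose $\mu_0\in(0,1)$ with $m^3\mu_0^{3\ell-1}\le1$. For $\nu\le\mu_0a$ we have, because $a\ge\alpha$,
\[
  \frac{c^3}{\nu a^2}=(c_0a^{\ell-1})^3\Bigl(\frac\nu a\Bigr)^{3\ell-1}\le1 .
\]
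So $c$ is slow or intermediate, and in both ranges
\[
  \lambda\ge(\nu a^2c^2)^{1/5}=(c_0a)^{\frac25}\,\nu^{\frac{1+2\ell}5}
  \ge m^{-\frac35}\,c_0\,a^{\frac{3\ell-1}5}\,\nu^{\frac{1+2\ell}5}.
\]
Theorem~\ref{thm:BCN} follows for every $\beta_0\in(0,1)$, with $C_{\rm ed}=2$ and $C_s=\max\{1,m^{3/5}/\delta\}$. \qed

\subsection{Proof of Proposition \ref{prop}}

\paragraph{Step 1: The commutator.}
For $0\le s\le t$, define the accumulated shear
\[
  b_s(y,t):=a\int_s^te^{-\nu(t-r)}\cos(y-cr)\,dr .
\]
It vanishes at $t=s$, solves $(\partial_t-\nu\partial_y^2)b_s=a\cos(y-ct)$, and satisfies $|\partial_yb_s|\le a(t-s)$. From $L\theta=0$ we obtain
\begin{align*}
  L(\partial_y\theta)&=-ia\cos(y-ct)\,\theta,\\
  L(ib_s\theta)&=ia\cos(y-ct)\,\theta-2i\nu\,\partial_yb_s\,\partial_y\theta .
\end{align*}
Hence $g=\partial_y\theta+ib_s\theta$ has $Lg=-2i\nu\,\partial_yb_s\,\partial_y\theta$ and $g(s)=\partial_y\theta(s)$. By \eqref{duhamel},
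\begin{equation}\label{key}
  \|b_s(t)\theta(t)\|_2\le\|\partial_y\theta(t)\|_2+\|\partial_y\theta(s)\|_2
  +2\nu a(t-s)\int_s^t\|\partial_y\theta(r)\|_2\,dr .
\end{equation}

\paragraph{Step 2: Three times with small gradient.}
The mean of $\sum_{j=0}^2\|\partial_y\theta(t-jh)\|_2^2$ over $t\in[2h,3h]$ equals $D^2$. We can therefore fix $t\in[2h,3h]$ such that
\[
  \|\partial_y\theta(t-jh)\|_2\le D,\qquad j=0,1,2 .
\]
By Cauchy--Schwarz, $\int_0^{3h}\|\partial_y\theta\|_2\,dr\le\sqrt3\,hD$. So \eqref{key} yields
\begin{equation}\label{two}
  \|b_{t-jh}(t)\theta(t)\|_2\le\bigl(2+4\sqrt3\,\nu ah^2\bigr)D\le9D,\qquad j=1,2 .
\end{equation}
These two weights are explicit:
\[
  b_{t-jh}(y,t)=\Re\Bigl(e^{i(y-ct)}\,a\int_0^{jh}e^{(ic-\nu)r}\,dr\Bigr).
\]
Write $a\int_0^he^{(ic-\nu)r}dr=Ae^{i\varphi}$ with $A\ge0$, and set $z=y-ct+\varphi$. Then, at time $t$,
\[
  b_{t-h}=A\cos z,\qquad b_{t-2h}-b_{t-h}=e^{-\nu h}A\cos(z+ch).
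\]
Since $\nu h\le1$ and $ch\le1$, we have $e^{-\nu h}\ge e^{-1}$ and $A\ge a\int_0^he^{-\nu r}\cos(cr)\,dr\ge ah\cos(1)/e$. Thus \eqref{two} gives
\begin{equation}\label{cos}
  \|\cos(z)\,\theta(t)\|_2+\|\cos(z+ch)\,\theta(t)\|_2\lesssim\frac{D}{ah}.
\end{equation}

\paragraph{Step 3: Removing the weights.}
As $0\le ch\le1$,
\[
  \tfrac12ch\le\sin(ch)=\sin(z+ch)\cos z-\cos(z+ch)\sin z\le|\cos z|+|\cos(z+ch)| .
\]
With \eqref{cos}, this gives $ch\,\|\theta(t)\|_2\lesssim D/(ah)$. Since $\|\theta(3h)\|_2\le\|\theta(t)\|_2$, we have proved \eqref{moving}.

For \eqref{steady} we use the familiar uncertainty inequality from the steady problem (cf.\ \cite{BCZ,WZ}), which takes one line here. Multiply the identity $1=2\cos^2z-\partial_y(\sin z\cos z)$ by $|\theta(t)|^2$ and integrate by parts to get
\[
  \|\theta(t)\|_2^2\le2\|\cos(z)\,\theta(t)\|_2^2+2\|\cos(z)\,\theta(t)\|_2\|\partial_y\theta(t)\|_2
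  \lesssim\frac{D^2}{(ah)^2}+\frac{D^2}{ah}.
\]
For $ah\ge1$ this implies \eqref{steady}. \qed

\section{Optimality of the rate}\label{sec:opt}

Without diffusion, the solution with datum $\theta_0$ is $F=e^{-ia\psi}\theta_0$, where
\[
  \psi(y,t):=\int_0^t\sin(y-cr)\,dr .
\]
For $c>0$ we have $\psi=(\cos(y-ct)-\cos y)/c$, so that
\begin{equation}\label{psi}
  |\psi|,\ |\partial_y\psi|,\ |\partial_y^2\psi|\le 2/c .
\end{equation}

\subsection{Proof of Theorem \ref{thm:all}(ii)}
Subtracting the equations for $\theta$ and $F$ and testing with $\theta-F$ gives
\begin{equation}\label{compare}
  \frac d{dt}\|\theta-F\|_2^2=-2\nu\Re\langle\partial_y\theta,\partial_y\theta-\partial_yF\rangle\le\frac\nu2\|\partial_yF\|_2^2 .
\end{equation}
We choose data with $\|\theta_0\|_2=1$, so that $\|F(t)\|_2=1$ for all $t$.

In the fast range, take $\theta_0$ constant. Then \eqref{psi} and \eqref{compare} give $\|\theta-F\|_2^2\le2\lambda t$.

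In the other two ranges $\lambda=\max\{(\nu a)^{1/2},(\nu a^2c^2)^{1/5}\}$. As for steady flows \cite{CZD}, we concentrate the datum near a critical point. Let $\rho=(\nu/a)^{1/4}\le1$, and let $\theta_0$ be a smooth bump supported in $|y-\pi/2|\le\rho$ with $\|\partial_y\theta_0\|_2\lesssim\rho^{-1}$. On its support $|\partial_y\psi|\le\rho t+ct^2$, so \eqref{compare} gives
\[
  \|\theta-F\|_2^2\lesssim\nu t\bigl(\rho^{-2}+a^2\rho^2t^2+a^2c^2t^4\bigr)\le\lambda t+(\lambda t)^3+(\lambda t)^5 .
\]

In every case $\|\theta-F\|_2\le\frac12$, and hence $\|\theta\|_2\ge\frac12$, as long as $\lambda t$ does not exceed a small absolute constant $\varepsilon$. \qed

\appendix
\section{Appendix}

We keep the notation $a$, $\theta$, $L$ and $\psi$ from above.

\subsection{Inviscid mixing}
The following is Theorem~1 of \cite{BCN}. As there, the proof integrates by parts in both space and time, but one identity replaces the partition around the moving critical points.

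\begin{prop}
Let $\nu=0$, $k\ne0$, $0<c\le1$ and $1<T\le\pi/c$. Then
\[
  \Bigl\|\frac1T\int_1^T\widehat\Theta(k,\cdot,t)\,dt\Bigr\|_{H^{-1}}
  \lesssim\frac1T\Bigl(\frac{(\ln T)^2}{c\,a^2}\Bigr)^{1/3}\|\widehat\Theta_0(k,\cdot)\|_{H^1}.
\]
\end{prop}

\begin{proof}
Let $\|\theta_0\|_{H^1}=\|\eta\|_{H^1}=1$ and $\phi=\theta_0\overline\eta$, so that $\|\phi\|_{W^{1,1}}\lesssim1$. With $w=y-ct/2$ we have $a\psi=R(t)\sin w$, where $R(t)=\frac{2a}c\sin\frac{ct}2\ge\frac2\pi at$. By duality it suffices to bound $I=\int_1^TK(t)\,dt$, where
\[
  K(t)=\int_\T E(w,t)\,\phi(w+ct/2)\,dw,\qquad E=e^{-iR(t)\sin w}.
\]
Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} gives $|\int_0^xe^{-iR\sin w}dw|\lesssim R^{-1/2}$ for all $R>0$ and $x\in[0,2\pi]$. After an integration by parts, and using also the trivial bound,
\begin{equation}\label{vdc}
  |K(t)|\lesssim\min\{1,(at)^{-1/2}\}.
\end{equation}
Next, $R'=a\cos(ct/2)$ is positive and decreasing for $1\le t<\pi/c$, and
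\[
  E=\frac{i\cos w}{R}\,\partial_wE+\frac{i\sin w}{R'}\,\partial_tE .
\]
Integrating the first term by parts in $w$ and the second in $t$, we find for $1\le S<\pi/c$ that
\begin{equation}\label{ibp}
  \Bigl|\int_1^SK\,dt\Bigr|\lesssim\int_1^S\frac{dt}{R}+\frac{1+cS}{R'(S)}\lesssim\frac{\ln S}a+\frac1{a\cos(cS/2)}.
\end{equation}

If $T\le2$, then \eqref{vdc} gives $|I|\lesssim a^{-1/2}\ln T$ and \eqref{ibp} gives $|I|\lesssim a^{-1}$. Hence $|I|^3\lesssim(\ln T)^2/a^2$, which suffices since $c\le1$.

If $T\ge2$, put $\sigma=(c\ln T/a)^{1/3}$. We must show that $|I|\lesssim\sigma^2/c$. For $\sigma\ge1$ this follows from $|K|\lesssim1$. For $\sigma<1$, take $S=\min\{T,(\pi-\sigma)/c\}$. By \eqref{ibp}, the interval $[1,S]$ contributes at most a constant times $\ln T/(a\sigma)=\sigma^2/c$. If $S<T$, the interval $[S,T]$ has length at most $\sigma/c$, and on it $|K|\lesssim(c/a)^{1/2}\lesssim\sigma$ by \eqref{vdc}.
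\end{proof}

\subsection{Large translation speeds}
Let $\Theta_{\rm H}=e^{\nu t\Delta}\Theta_0$. Theorem~3 of \cite{BCN} is the next estimate for $c>5/2$ and $\nu\le1$, with the larger factor $(1+\nu)c^{-1}e^{Ct}$ in place of $(1+\nu t)^2c^{-2}$.

\begin{prop}
Let $\nu>0$, $c\ge1$ and $\Theta_0\in H^2(\T^2)$. With a constant $C_\alpha$ depending only on $\alpha$, the solution of \eqref{adv} satisfies
\[
  \|\Theta(t)-\Theta_{\rm H}(t)\|_2^2\le C_\alpha\frac{(1+\nu t)^2}{c^2}
  \bigl(\|\nabla^2\Theta_0\|_2^2+\|\partial_x\Theta_0\|_2^2\bigr),\qquad t\ge0 .
\]
\end{prop}

\begin{proof}
The modes $k=0$ of $\Theta$ and $\Theta_{\rm H}$ coincide. For $k\ne0$, let $H=e^{\nu t\partial_y^2}\theta_0$ and $G=e^{-ia\psi}H$. Then $G(0)=\theta_0$, $|G-H|\le a|\psi||H|$, and
\[
  LG=\nu e^{-ia\psi}\bigl(2ia\,\partial_y\psi\,\partial_yH+ia\,\partial_y^2\psi\,H+a^2(\partial_y\psi)^2H\bigr).
\]
The norms $\|H\|_2$ and $\|\partial_yH\|_2$ are non-increasing. Applying \eqref{duhamel} to $\theta-G$ and using \eqref{psi}, we get
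\[
  \|\theta(t)-H(t)\|_2\lesssim\frac{1+\nu t}{c}\bigl((a+a^2)\|\theta_0\|_2+a\|\partial_y\theta_0\|_2\bigr).
\]
Multiply by $e^{-\nu k^2t}\le1$, square, and sum over $k$.
\end{proof}

\end{document}
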